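\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\val}{\mathrm{val}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Kfin}{K^{\circ}}
\newcommand{\Kinf}{K^{\circ\circ}}
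\newcommand{\Efin}{E^{\circ}}
\newcommand{\Einf}{E^{\circ\circ}}
\newcommand{\gen}[1]{E^{\circ}\langle #1\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Hensel minimality by back-and-forth]{Hensel minimality of real analytic structures by back-and-forth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C64; Secondary 03C60, 12J10, 32B05}
\keywords{Hensel minimality, real analytic structure, Weierstrass division, almost real closed fields}

\begin{document}

\begin{abstract}
Nguyen, Stout and Vermeulen proved that almost real closed fields with real analytic structure are $\omega$-h-minimal for any convex valuation. We give a short proof, directly from the axioms of a real Weierstrass system, which uses neither o-minimality nor quantifier elimination. It is a back-and-forth argument for the partial isomorphisms that preserve leading terms. The assumptions that the Weierstrass system is strong and rich turn out to be unnecessary.
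\end{abstract}

\maketitle

\section{Introduction}

Denef and van den Dries~\cite{DvdD} showed that much of the theory of subanalytic sets can be derived from Weierstrass division. Cluckers and Lipshitz~\cite{CLip} axiomatised this method for ordered fields by means of \emph{real Weierstrass systems}, and proved that a real closed field with analytic structure from such a system is o-minimal. Restricted analytic functions also act on ordered fields which are not real closed, such as $\RR((t))$. For these, o-minimality has to give way to a tameness notion for valued fields, namely the Hensel minimality of Cluckers, Halupczok and Rideau-Kikuchi~\cite{CHR}.

The purpose of this article is to give a simple proof of the following result. Here $\cL_{\val,\cB}$ is the language of ordered valued fields with function symbols for the Weierstrass system $\cB$.

\begin{theorem}\label{thm:main}
Suppose that $K$ is an almost real closed field with analytic structure from a real Weierstrass system $\cB$. Then, for every convex valuation ring $\cO_K$ of $K$, the theory $\Th_{\cL_{\val,\cB}}(K)$ is $\omega$-h-minimal.
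\end{theorem}

This is due to Nguyen, Stout and Vermeulen~\cite[Thm.\,1.0.1]{NSV} when $\cB$ is \emph{strong} and \emph{rich}. We need neither condition. Their further results on the residue field and the value group are not treated here.

The proof in~\cite{NSV}, the only earlier one that we know, has two parts. The first is an analysis of terms in one variable. It uses o-minimality to embed $K$ in a Hahn field, enlarges $\cB$ by parameters, applies the theory of analytic functions on intervals and annuli from~\cite{CLR}, and descends from the real closure. The second is a relative quantifier elimination, which rests on~\cite{DvdD,Flen,CHR}.

We replace both parts by one statement, Proposition~\ref{prop:extension}, on extending partial isomorphisms of $K$ that do not change the leading term $\rv_\lambda$ of any element. It shows that these maps form a back-and-forth system. It also shows that the identity on a definably closed set $E$ extends to such a map sending $x$ to $x'$, whenever $\rv_\lambda(x-c)=\rv_\lambda(x'-c)$ for all $c\in E$. The theorem then follows by compactness.

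To extend a map, we regard its graph as a subfield of the ring $K\times K$, on which analytic functions act coordinatewise. It then suffices to write each new element as a monomial times a unit. That the extension is well defined and respects the analytic structure is automatic. Since the natural valuation has residue field $\RR$, only two kinds of element need to be adjoined. Immediate ones are handled by a Tschirnhausen transformation. Those of new value lead to functions of two monomials $p,q$ with $pq$ in the ground field, and we reduce to the single variable $p+q$ by taking a norm. This last step takes the place of the strongness axiom.

Several ingredients are classical. Extending embeddings over leading term structures goes back to Basarab~\cite{Bas} and Kuhlmann~\cite{Kuh}. For analytic structures, extension arguments were developed by van den Dries, Macintyre and Marker~\cite{DMM} and by Bhardwaj and van den Dries~\cite{BvdD}, and the embedding theorem of~\cite{NSV} distinguishes the same cases as we do. Lemma~\ref{lem:noether} is from~\cite{CLip}, and its use in Lemma~\ref{lem:prep} follows~\cite{DvdD}. Tschirnhausen transformations are a standard way to lower an order of vanishing, see e.g.~\cite{BM}. A precedent for dispensing with strongness is Miller's extension~\cite{Mil} of the Lion--Rolin preparation theorem~\cite{LR} to Weierstrass systems over the reals. None of these works is used as a black box: we assume only textbook valuation theory and model theory.

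\section{Preliminaries}

\subsection{Weierstrass systems}

Let $\Omega$ be an ordered abelian group. For $n\in\NN$ and real $\alpha>0$, let $A_{n,\alpha}((\Omega))$ be the ring of sums $F=\sum_{\omega\in\Omega}f_\omega t^\omega$ with well-ordered support, where each $f_\omega\in\RR[[\xi_1,\dots,\xi_n]]$ has radius of convergence greater than $\alpha$. We also view $F$ as a power series in $\xi$ over $\RR((\Omega))$. The Gauss norm $\norm F$ is $t^{\omega}$ for the least $\omega$ in the support, with $t^\omega<1$ for $\omega>0$. It is the largest norm of a coefficient of $F$. If $\norm F\le1$ we put $\overline F=f_0$. A series $G(\xi,\eta)$ with $\norm G\leq 1$ is \emph{regular of degree $d$} in the variable $\eta$ if $\overline G(0,\eta)$ has order exactly $d$.

A real Weierstrass system $\cB$ is a family of $\RR$-algebras
\[
\RR[\xi_1,\dots,\xi_n]\subset B_{n,\alpha}\subset A_{n,\alpha}((\Omega)),
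\]
growing as $n$ increases and $\alpha$ decreases, subject to the axioms in~\cite[Def.\,2.1.1]{NSV}. Put $B_n=\bigcup_\alpha B_{n,\alpha}$ and $B_n^\circ=\{F\in B_n\mid\norm F\le1\}$. We use only the following part of the axioms.
\begin{enumerate}
\item[(W1)] $B_n$ is closed under permutations of the variables. If $F=\sum_iF_i(\xi)\eta^i$ is in $B_{n+1}$, then every $F_i$ is in $B_n$.
\item[(W2)] If $f\in B_{n,\alpha}$ and $\rho\in(-\alpha,\alpha)^n$ is real, then $f(\rho+\xi)\in B_n$, and $f(\rho+r\xi)\in B_{n,2}$ for all small real $r>0$.
\item[(W3)] For non-zero $F\in B_n$ there is $c\in B_0$ with $\norm{cF}=1$.
\item[(W4)] If $G\in B_{n+1}^\circ$ is regular of degree $d$ in $\eta$, then every $F\in B_{n+1}^\circ$ can be written as $QG+\sum_{i<d}R_i(\xi)\eta^i$ with $Q\in B_{n+1}^\circ$ and $R_i\in B_n^\circ$.
\end{enumerate}

\begin{lem}\label{lem:formal}
The rings $B_n^\circ$ have the following properties.
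\begin{enumerate}
\item If $F\in B_n^\circ$ and $\overline F(0)\ne0$, then $F$ is a unit of $B_n^\circ$.
\item If $G\in B_{n+1}^\circ$ is regular of degree $d$ in $\eta$, then $G$ is a unit of $B_{n+1}^\circ$ times $\eta^d+\sum_{i<d}R_i\eta^i$, where $R_i\in B_n^\circ$ and $\overline{R_i}(0)=0$.
\item Let $F\in B_m^\circ$ and let $\ell=(\ell_1,\dots,\ell_m)$ be real linear forms in $\xi_1,\dots,\xi_n$. Then $F(\ell(\xi))\in B_n^\circ$, and for some $Q_i\in B_{n+m}^\circ$ we have
\[
F(\eta_1,\dots,\eta_m)=F(\ell(\xi))+\sum_iQ_i\cdot(\eta_i-\ell_i(\xi)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The series $F$ is regular of degree $0$ in a new variable $\eta$. Divide $1$ by $F$ and take the coefficient of $\eta^0$.

(2) Division of $\eta^d$ by $G$ gives $QG=\eta^d+\sum_{i<d}R_i\eta^i$. Comparing with the order of $\overline Q(0,\eta)\overline G(0,\eta)$ shows that $\overline{R_i}(0)=0$ and $\overline Q(0)\ne0$.

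(3) Divide successively by the $\eta_i-\ell_i(\xi)$. The last remainder lies in $B_n^\circ$, and the formal substitution $\eta=\ell(\xi)$ identifies it as $F(\ell(\xi))$.
\end{proof}

The next lemma is a case of~\cite[Lem.\,3.2.1]{CLip}, stated for vectors. We include the argument given there.

\begin{lem}\label{lem:noether}
Let $F=\sum_iF_i(\xi)\eta^i\in(B_{n+1})^r$, with $F_i\in(B_n)^r$. Then $F=\sum_{i\le k}H_iF_i$ for some $k$ and some $H_i\in B_{n+1}^\circ$.
\end{lem}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $r$. If $r>1$, the case $r=1$ gives a finite sum $\sum H_iF_i$ with the same first entry as $F$. The coefficients of $F-\sum H_iF_i$ are $B_n^\circ$-linear combinations of the $F_i$, so the case $r-1$ finishes the proof.

Let $r=1$. By (W3) we may assume that $\norm F=\norm{F_j}=1$ for some $j$. If $\overline{F_j}(0)\neq0$, which is automatic for $n=0$, then $F_j$ is a unit and we are done. Otherwise, after an invertible real linear change of $\xi$, the series $F_j$ is regular in $\xi_n$ of some degree $d\geq1$. Write
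\[
F=QF_j+R,\qquad R=\sum_{l<d}R^{(l)}(\xi_1,\dots,\xi_{n-1},\eta)\,\xi_n^l .
\]
Induction applied to the vector $(R^{(l)})_{l<d}$ gives a finite sum $R=\sum H_iR_i$, where $R_i=F_i-Q_iF_j$ is the coefficient of $\eta^i$ in $R$.
\end{proof}

\subsection{Real analytic structure}

Let $K$ be an ordered field with $B_0$ as an ordered subfield. A \emph{$\cB$-analytic structure} on $K$ interprets each $f\in B_{n,\alpha}$ with $\alpha>1$ as a function $[-1,1]_K^n\to K$. The interpretation is a ring morphism sending constants to constants and variables to coordinates. It is compatible with shrinking $\alpha$, with adding and permuting variables, and with the substitutions in (W2); see~\cite[Def.\,2.1.3]{NSV}.

Let $\Kfin$ be the convex hull of $\RR$ in $K$, let $\Kinf$ be its ideal of infinitesimals, and let $\norm\cdot$ be the associated \emph{natural valuation}, written multiplicatively. Thus $\Kfin=\RR\oplus\Kinf$. For $F\in B_n$ and $x\in(\Kinf)^n$, define $F(x)$ as the value of $F(r\xi)$ at $x/r$, for any small real $r>0$. The map $F\mapsto F(x)$ is a morphism of $B_0$-algebras, compatible with adding and permuting variables. By Lemma~\ref{lem:formal}(3) it is also compatible with identifying variables. These maps determine the analytic structure: if $x\in[-1,1]_K^n$ and $\rho$ is the real point infinitely close to $x$, then
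\begin{equation}\label{eq:local}
f(x)=F(x-\rho),\qquad\text{where }F=f(\rho+\xi)\in B_n.
\end{equation}

\begin{lem}\label{lem:eval}
Let $F\in B_n^\circ$ and $x,x'\in(\Kinf)^n$. Then
\begin{enumerate}
\item $F(x)\in\overline F(0)+\Kinf$,
\item $F(x)-F(x')\in\sum_i(x_i-x_i')\Kfin$.
\end{enumerate}
Moreover the natural valuation is henselian, and hence so are its coarsenings, the convex valuations of $K$.
\end{lem}

\begin{proof}
If $F(x)\notin\Kfin$, then the unit $1-\eta F(\xi)$ vanishes at the infinitesimal point $(x,1/F(x))$, which is absurd. So elements of $B_n^\circ$ take values in $\Kfin$, and units take values of norm $1$. Applying this to the units $F-\rho$, for real $\rho\ne\overline F(0)$, gives (1). Then (2) follows from Lemma~\ref{lem:formal}(3) with $\ell(\xi)=\xi$.

Let $P=\sum(\rho_i+z_i)\eta^i$ be a polynomial with $\rho_i\in\RR$, $z_i\in\Kinf$ and $\rho_0=0\ne\rho_1$. By Lemma~\ref{lem:formal}(2), $\sum(\rho_i+\zeta_i)\eta^i$ is a unit times some $\eta+R(\zeta)$, and $-R(z)$ is an infinitesimal root of $P$. This proves henselianity.
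\end{proof}

\subsection{Hensel minimality}

The language $\cL=\cL_{\val,\cB}$ consists of the language of ordered rings, inversion, a predicate for $\cO_K$, and symbols for the $f\in B_{n,\alpha}$ with $\alpha>1$, interpreted as $0$ outside $[-1,1]_K^n$. Series of smaller radius are accounted for by rescaling. Only the definable sets matter, and omitting the order or inversion would not change them. We put $\kappa=|\bigcup_nB_n|$, so that $|\cL|\le\kappa$.

Let $v$ be the additive valuation attached to $\cO_K$. For $\lambda\ge0$ in its value group, put $I_\lambda=\{x\in K\mid v(x)>\lambda\}$ and let
\[
\rv_\lambda\colon K\to\RV_\lambda=K^\times/(1+I_\lambda)\cup\{0\}
\]
be the natural map. We write $\RV$ for $\RV_0$. A finite non-empty set $C\subset K$ \emph{$\lambda$-prepares} $X\subset K$ if the truth of $x\in X$ depends only on $(\rv_\lambda(x-c))_{c\in C}$.

\begin{defn}[{\cite[Def.\,1.2.3]{CHR}}]
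A theory of henselian valued fields of equicharacteristic zero is \emph{$\omega$-h-minimal} if for all models $K$, all $\lambda\geq0$ and all $A\subset K$, each subset of $K$ definable over $A\cup\RV\cup\RV_\lambda$ is $\lambda$-prepared by a finite $A$-definable set.
\end{defn}

\section{Extending partial isomorphisms}\label{sec:extension}

In this section $K$ is an ordered field with $\cB$-analytic structure and $I$ is a proper ideal of $\Kfin$. We will later take $I=I_\lambda$, but for now only the natural valuation is used. The goal is Proposition~\ref{prop:extension}.

\subsection{Graphs}

Write $x\approx x'$ if $x'\in x(1+I)$. This is an equivalence relation on $K$. We work in the ring $K\times K$, with $K$ embedded diagonally, and put
\begin{align*}
D&=\{(x,x')\in K\times K\mid x\approx x'\},\\
\fm&=\{(x,x')\in\Kinf\times\Kinf\mid x-x'\in I\}.
\end{align*}
The set $D^\times=D\setminus\{0\}$ is a multiplicative group. The two coordinates of $x\in D$ have the same norm, denoted by $\norm x$. The ring $\RR+\fm$ is local with maximal ideal $\fm$, and
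\[
\{x\in D\mid\norm x=1\}=\RR^\times(1+\fm),\qquad\{x\in D\mid\norm x<1\}\subset\fm.
\]
We evaluate series on $\fm^n$ coordinatewise. Lemma~\ref{lem:eval} gives
\begin{equation}\label{eq:pairs}
F(x)\in\overline F(0)+\fm\qquad\text{for }F\in B_n^\circ\text{ and }x\in\fm^n.
\end{equation}

\begin{defn}
An \emph{$I$-graph} is a subfield $E$ of $K\times K$ with $B_0\subset E\subset D$, such that $F(e)\in E$ for all $n$, all $F\in B_n^\circ$ and all $e\in(E\cap\fm)^n$. It is \emph{pure} if the group $\norm{K^\times}/\norm{E^\times}$ is torsion-free.
\end{defn}

For an $I$-graph $E$ we write $\Einf=E\cap\fm$, and $\Efin=\RR+\Einf$ for the ring of elements of norm at most $1$.

\begin{prop}\label{prop:extension}
Let $E$ be an $I$-graph of cardinality at most $\kappa$.
\begin{enumerate}
\item $E$ is contained in a pure $I$-graph of cardinality at most $\kappa$.
\item If $E$ is pure and $a\in K\times K$ satisfies $a-c\in D$ for all $c\in E$, then $E\cup\{a\}$ is contained in an $I$-graph of cardinality at most $\kappa$.
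\end{enumerate}
\end{prop}

\subsection{Rings of analytic values}

Fix an $I$-graph $E$. For $S\subset\fm$ define
\[
\gen S=\{F(x)\mid n\in\NN,\ F\in B_n^\circ,\ x\in(\Einf\cup S)^n\}.
\]
This is a subring of $\RR+\fm$ containing $\Efin$ and $S$, and $\gen\emptyset=\Efin$. By Lemma~\ref{lem:formal}(1) and~\eqref{eq:pairs}, its units are exactly its elements outside $\fm$. In particular, \emph{its units lie in $D^\times$ and have norm $1$}.

\begin{lem}\label{lem:integral}
Let $S,T\subset\fm$. Suppose that each $y\in T$ is a root of a monic polynomial whose other coefficients lie in $\gen S\cap\fm$. Then $\gen{S\cup T}=\gen S[T]$. In particular, $\gen{S\cup T}=\gen S$ if $T\subset\gen S$.
\end{lem}

\begin{proof}
Consider $F(x,y_1,\dots,y_k)$, with $x$ a tuple from $\Einf\cup S$ and $y_j\in T$. After enlarging $x$, the polynomial for $y_j$ is $P_j(x,\eta_j)$, where $P_j(\xi,\eta_j)$ is monic in $\eta_j$ and, by~\eqref{eq:pairs}, regular of its own degree. Divide $F$ by $P_k$, divide the coefficients of the remainder by $P_{k-1}$, and so on. Then evaluate at $(x,y)$.
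\end{proof}

\begin{lem}\label{lem:prep}
Let $y\in\fm$ and let $U$ be the group of units of $\gen y$.
\begin{enumerate}
\item Let $P\in\Efin[\eta]$ be such that its reduction in $\RR[\eta]$ is non-zero, of order $d$ at $0$. Then $P(y)\in P^*(y)U$ for a monic $P^*\in E[\eta]$ of degree $d$.
\item Every element of $\gen y$ lies in $P(y)U$ for some $P\in E[\eta]$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G\in B_{m+1}^\circ$ is regular of degree $d$ in $\eta$ and that $z\in(\Einf)^m$. Then Lemma~\ref{lem:formal}(2) gives $G(z,y)\in P^*(y)U$, with $P^*\in E[\eta]$ monic of degree $d$. For (1), write $P=\sum(\rho_i+z_i)\eta^i$ with $\rho_i\in\RR$ and $z_i\in\Einf$, and take $G=\sum(\rho_i+\zeta_i)\eta^i$.

For (2), write the element as $F(e,y)$, with $F\in B_{n+1}^\circ$ and $e\in(\Einf)^n$. Let $F=\sum_{i\le k}H_iF_i$ as in Lemma~\ref{lem:noether}, and put $c_i=F_i(e)\in E$ for $i\le k$. If all $c_i$ vanish, take $P=0$. Otherwise choose $c_j$ of largest norm, write $c_i/c_j=\rho_i+z_i$ as before, and put
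\[
G(\xi,\zeta,\eta)=\sum_{i\le k}(\rho_i+\zeta_i)H_i(\xi,\eta).
\]
Then $F(e,y)=c_jG(e,z,y)$. The coefficient $G_j$ of $\eta^j$ in $G$ satisfies $c_jG_j(e,z)=F_j(e)=c_j$, so $\overline{G_j}(0)=1$ by~\eqref{eq:pairs}. Hence $G$ is regular in $\eta$, and the first paragraph applies.
\end{proof}

All new $I$-graphs will come from the following criterion.

\begin{lem}\label{lem:criterion}
Let $E^\times\subset M\subset D^\times$ be a group, let $S\subset\fm$, and put $\Lambda=\gen S$ and $U=\Lambda^\times$. Suppose that $\Lambda$ contains every element of $M$ of norm at most $1$, and that $\Lambda\subset MU\cup\{0\}$. Then $L=MU\cup\{0\}$ is an $I$-graph.
\end{lem}

\begin{proof}
The set $MU$ is a subgroup of $D^\times$ containing $E^\times$, and its elements of norm at most $1$ lie in $\Lambda$. If $x,y\in MU$ and $\norm y\le\norm x$, then $x+y=x(1+y/x)\in x\Lambda\subset L$. So $L$ is a field. Finally, if $F\in B_n^\circ$ and $x\in(L\cap\fm)^n\subset\Lambda^n$, then $F(x)\in\Lambda\subset L$ by Lemma~\ref{lem:integral}.
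\end{proof}

\subsection{Immediate extensions}

We first adjoin elements that bring no new values.

\begin{lem}\label{lem:immediate}
Let $a\in K\times K$ be such that $a-c\in D^\times$ and $\norm{a-c}\in\norm{E^\times}$ for all $c\in E$. Then $E\cup\{a\}$ is contained in an $I$-graph of cardinality at most $|E|+\kappa$.
\end{lem}

\begin{proof}
Let $S$ be the set of elements of $\fm$ of the form $(a-c)/r$, with $c\in E$ and $r\in E^\times$. Put $\Lambda=\gen S$ and $U=\Lambda^\times$. For any $c\in E$ we can write
\begin{equation}\label{eq:zoom}
a-c=r(1+y)\qquad\text{with }r\in E^\times,\ y\in S.
\end{equation}
Indeed, choose $r$ with $\norm r=\norm{a-c}$ and adjust it by a real factor.

We claim that $P(a)\in E^\times U$ for every non-zero $P\in E[\eta]$, and use induction on $d=\deg P$. The case $d=0$ is trivial, so let $d\ge1$. Choose $c\in E$ such that $P(c+\eta)$ has no term of degree $d-1$, and take $r,y$ as in~\eqref{eq:zoom}. Let $e$ be a coefficient of $P(c+r\eta)$ of largest norm, and put $P_1=P(c+r\eta)/e\in\Efin[\eta]$. The reduction of $P_1$ is non-zero, has degree at most $d$, and has no term of degree $d-1$. It is therefore not divisible by $(\eta-1)^d$. By Lemma~\ref{lem:prep}(1) applied to $P_1(1+\eta)$,
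\[
P(a)=eP_1(1+y)\in eP^*(y)U
\]
with $P^*$ monic of degree less than $d$. Since $P^*(y)$ is a polynomial in $a$ of the same degree as $P^*$, the claim follows by induction.

Any two elements of $S$ can be labelled so that $y=\beta y'+\gamma$ with $\beta\in\Efin$ and $\gamma\in E$. Then $\gamma\in\Einf$, so $y\in\gen{y'}$. By Lemma~\ref{lem:integral}, the rings $\gen y$ with $y\in S$ thus form a chain with union $\Lambda$. Now Lemma~\ref{lem:prep}(2) and the claim give $\Lambda\subset E^\times U\cup\{0\}$. Apply Lemma~\ref{lem:criterion} with $M=E^\times$. The resulting graph contains $a$ by~\eqref{eq:zoom}.
\end{proof}

\subsection{Extensions by a monomial}

We now adjoin elements of new value, which also allows us to take roots.

\begin{lem}\label{lem:monomial}
Let $u\in D^\times$ be such that $u^k\in E$ for every integer $k$ with $\norm u^k\in\norm{E^\times}$. Then $E\cup\{u\}$ is contained in an $I$-graph of cardinality at most $|E|+\kappa$. If $\norm u$ has finite order modulo $\norm{E^\times}$, then $E[u]$ is such a graph.
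\end{lem}

\begin{proof}
Put $M=E^\times u^\ZZ$, $S=M\cap\fm$, $\Lambda=\gen S$ and $U=\Lambda^\times$. The elements of $M$ of norm $1$ lie in $E$, so $\Lambda$ contains all elements of $M$ of norm at most $1$. By Lemma~\ref{lem:criterion} it remains to show that $\Lambda\subset MU\cup\{0\}$. Since $1+(\Lambda\cap\fm)\subset U$, we have:
\begin{enumerate}
\item[$(*)$] A non-empty finite sum of elements of $MU$ with pairwise distinct norms equals its largest term times an element of $U$.
\end{enumerate}

Suppose first that $\norm u$ has finite order $N$ modulo $\norm{E^\times}$. Then $\nu^N\in\Einf$ for all $\nu\in S$, so Lemma~\ref{lem:integral} gives
\[
\Lambda=\Efin[S]\subset E[u]=\sum_{0\le i<N}Eu^i.
\]
We conclude by $(*)$, and the graph obtained is $E[u]$.

Suppose now that the order is infinite, and let $h\in\Lambda\setminus E$. Then $h\in\gen T$ for a finite non-empty set $T\subset S\setminus E$. Let $N>0$ be a common multiple of the exponents of $u$ in the elements of $T$, and put $w=u^N$. For each $\nu\in T$, fix a positive power of $\nu$ that lies in $E^\times w$ or in $E^\times w^{-1}$. Among these powers, let $p$ be one of largest norm in $E^\times w$, and $q$ one of largest norm in $E^\times w^{-1}$. If there is none of a given kind, take $0$ instead. Put
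\[
s=p+q,\qquad\Lambda_0=\gen s,\qquad\Lambda_1=\gen{s,p}.
\]
We have $p^2-sp+pq=0$ and $pq\in\Einf$, and each of the chosen powers lies in $\Efin p\cup\Efin q\subset\Lambda_1\cap\fm$. So Lemma~\ref{lem:integral} gives
\begin{equation}\label{eq:tower}
\Lambda_1=\Lambda_0+\Lambda_0p\subset\Lambda\qquad\text{and}\qquad h\in\Lambda_1[T].
\end{equation}

Let $W=E^\times w^\ZZ U\cup\{0\}$, which is closed under multiplication and under division by non-zero elements. We claim that $\Lambda_1\subset W$. By $(*)$ we have $E[s]\subset E[w,w^{-1}]\subset W$, and so $\Lambda_0\subset W$ by Lemma~\ref{lem:prep}(2). If $p=0$ or $q=0$, then $\Lambda_1=\Lambda_0$. Otherwise $\norm p\ne\norm q$, because $p/q\in E^\times w^2$. Consider $g=f_0+f_1p$ with $f_0,f_1\in\Lambda_0$. We have $g\in W$ by $(*)$, unless $\norm{f_0}=\norm{f_1p}\ne0$. In that case $\norm{f_0}\ne\norm{f_1q}$, so the conjugate $g'=f_0+f_1q$ is a non-zero element of $W$ by $(*)$. Moreover
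\[
gg'=f_0^2+f_0f_1s+f_1^2pq\in\Lambda_0\subset W.
\]
Hence $g=gg'/g'\in W$, proving the claim.

By~\eqref{eq:tower} we can write $h=\sum_{0\le i<N}u^ih_i$, where each $h_i$ is a $\Lambda_1$-linear combination of elements of $E^\times w^\ZZ$. As $p$ and $q$ are not both zero, each element of $E^\times w^\ZZ$ is a quotient of two elements of $E^\times w^\ZZ\cap\Lambda_1$. Clearing denominators, the claim gives $h_i\in W$. A non-zero term $u^ih_i$ therefore has norm in $\norm{E^\times}\norm u^{i+N\ZZ}$. These sets are disjoint for $0\le i<N$, so $h\in MU$ by $(*)$.
\end{proof}

\begin{lem}\label{lem:roots}
Let $x\in K^\times$ be such that $\norm x$ has finite order $k$ modulo $\norm{E^\times}$. Then there is $u\in D^\times$ with $\norm u=\norm x$ and $u^k\in E$.
\end{lem}

\begin{proof}
Choose $e\in E^\times$ with $e/x^k\in1+\fm$. By henselianity, the coordinates of $e/x^k$ have $k$-th roots $y,y'\in1+\Kinf$. Now $y^k-y'^k\in I$ is $y-y'$ times a unit of $\Kfin$, so $y\approx y'$. Take $u=(xy,xy')$.
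\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
(1) By Zorn's lemma there is a maximal $I$-graph $E'$ among those which are algebraic extensions of $E$. It has the same cardinality as $E$. If it were not pure, Lemmas~\ref{lem:roots} and~\ref{lem:monomial} would give a larger one of the form $E'[u]$.

(2) We may assume that $a\notin E$. If $\norm{a-c}\in\norm{E^\times}$ for all $c\in E$, use Lemma~\ref{lem:immediate}. Otherwise, by purity, some $u=a-c$ has norm of infinite order modulo $\norm{E^\times}$, and Lemma~\ref{lem:monomial} applies.
\end{proof}

\section{Proof of the main result}

\subsection{Back-and-forth}

Let $K$ be an ordered field with $\cB$-analytic structure and a convex valuation ring $\cO_K$, and fix $\lambda\ge0$ in the value group. Since $\Kfin\subset\cO_K$, the definable set $I=I_\lambda$ is a proper ideal of $\Kfin$. With this choice, $x\approx x'$ means that $\rv_\lambda(x)=\rv_\lambda(x')$.

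\begin{prop}\label{prop:baf}
Assume that $K$ is $\kappa^+$-saturated, and let $E$ be an $I$-graph of cardinality at most $\kappa$. For every $x\in K$ there is $x'\in K$ such that $E\cup\{(x,x')\}$ is contained in an $I$-graph of cardinality at most $\kappa$. Moreover, $E$ is the graph of a partial elementary map of $K$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:extension} we may enlarge $E$ so that it is pure, and then it suffices to find $x'$ with
\[
x-c\approx x'-c'\qquad\text{for all }(c,c')\in E.
\]
By saturation we need only treat finitely many pairs $(c,c')$. Let $(d,d')$ be one of them for which $\norm{x-d}$ is least, and put $x'=x-d+d'$. For each of these pairs we have $\norm{d-c}\le\norm{x-c}$, and $d-c\approx d'-c'$ because $E\subset D$. Hence
\[
(x'-c')-(x-c)=(d'-c')-(d-c)\in(d-c)I\subset(x-c)I,
\]
which proves the first statement.

As $E$ is a field, both projections $E\to K$ are injective. So $E$ is the graph of an isomorphism between subfields of $K$, fixing $B_0$. This map preserves the order and $\cO_K$, since $1+I$ consists of positive units of $\cO_K$. By~\eqref{eq:local} and (W3), its domain is closed under the function symbols and it commutes with them. So $I$-graphs are partial $\cL$-isomorphisms. The notion of an $I$-graph is symmetric in the two coordinates, so by the first statement those of cardinality at most $\kappa$ form a back-and-forth system. They are therefore elementary.
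\end{proof}

\subsection{Hensel minimality}

It remains to apply compactness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ now denote any model of the theory. It is again an ordered field with $\cB$-analytic structure and a convex valuation ring, as these conditions are first-order. Its valuation has equicharacteristic zero, and it is henselian by Lemma~\ref{lem:eval}.

Let $X\subset K$ be definable over $A\cup\RV\cup\RV_\lambda$, where $A\subset K$. We show that some finite subset of $\dcl(A)$ $\lambda$-prepares $X$. We may assume that $A$ is finite and, passing to an elementary extension, that $K$ is $\kappa^+$-saturated. Put $I=I_\lambda$. Let $z$ be a finite tuple from $K$ consisting of representatives of the imaginary parameters of $X$ and an element of valuation $\lambda$. If $z_i\approx z_i'$, then $z_i$ and $z_i'$ have the same valuation and the same images in $\RV$ and $\RV_\lambda$. So there is an $\cL(A)$-formula $\varphi$ such that
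\begin{equation}\label{eq:invariant}
X=\varphi(K,z')\qquad\text{whenever }z_i\approx z_i'\text{ for all }i.
\end{equation}

The diagonal $E=\{(c,c)\mid c\in\dcl(A)\}$ is an $I$-graph of cardinality at most $\kappa$. It is pure by Lemma~\ref{lem:roots}, since in an ordered field each $k$-th root of an element is definable over that element.

Suppose that no finite subset of $\dcl(A)$ $\lambda$-prepares $X$. By saturation there are $x\in X$ and $x'\notin X$ with $x-c\approx x'-c$ for all $c\in\dcl(A)$. By Proposition~\ref{prop:extension}(2), the set $E\cup\{(x,x')\}$ lies in an $I$-graph of cardinality at most $\kappa$. By Proposition~\ref{prop:baf} we can enlarge this graph so that it contains pairs $(z_i,z_i')$ for all $i$, and the resulting map is elementary. It fixes $A$, so $\varphi(x,z)$ implies $\varphi(x',z')$. Since $z_i\approx z_i'$ for all $i$, we get $x'\in X$ from~\eqref{eq:invariant}, a contradiction.
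\end{proof}

\begin{remark}
Suppose that two finite tuples $a,a'$ satisfy $\rv_\lambda(\tau(a))=\rv_\lambda(\tau(a'))$ for all $\cL$-terms $\tau$. Then the pairs $(\tau(a),\tau(a'))$ form an $I_\lambda$-graph, and the argument above shows that $a$ and $a'$ have the same type over $\RV_\lambda$. This is the form for types of the relative quantifier elimination in~\cite[Sec.\,4.1]{NSV}.
\end{remark}

\end{document}
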